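\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\Osc}{\mathcal{O}_{h}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ns}{\nu_{*}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\paragraph{\textmd{\textit{#1}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Blow-up of all localized solutions to nonlinear wave equations with oscillating propagation speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $u_{tt}-c(t)^{2}\Delta u=f$, where $f$ is a nonnegative superlinear term such as $|u|^{p}$, $|u_{t}|^{p}$ or $|\nabla u|^{p}$. If the speed is nonconstant and periodic, almost periodic or stationary ergodic, we prove that no nontrivial classical solution with compactly supported data is global. This holds in every dimension and for every $p>1$, with no condition on the size or the sign of the data. Compressible Euler flows with an oscillating pressure law behave in the same way when the perturbation has nonnegative mass.

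The results come from a Liouville theorem for supersolutions. It covers also speeds whose quadratic oscillation in $[0,T]$ grows just faster than $\log T$, and this rate cannot be lowered.

For periodic speeds and even powers of $u$, we show that data of size $\ep$ have lifespan $\ns^{-1}\log(1/\ep)+O(\log\log(1/\ep))$, where $\ns$ is the largest Floquet exponent of Hill's equation.

\bigskip
\noindent{\bf Mathematics Subject Classification 2020:} 35L71 (35B44, 35B53, 35B34, 35Q31).

\bigskip
\noindent{\bf Key words:} nonlinear wave equation, propagation speed, parametric resonance, blow-up, lifespan, Liouville theorem, compressible Euler equations.
\end{abstract}

\section{Introduction}

Let $n$ be a positive integer, and let $c:[0,+\infty)\to\re$ be a measurable function such that
\begin{equation}
0<\mu_{1}\leq c(t)\leq\mu_{2}\qquad\forall t\geq0.
\label{hp:sh}
\end{equation}
These bounds are assumed throughout the paper. We ask whether the equation
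\begin{equation}
u_{tt}-c(t)^{2}\Delta u=f(t,u,u_{t},\nabla u),
\label{eqn:main}
\end{equation}
with compactly supported data
\begin{equation}
u(0,x)=u_{0}(x),\qquad u_{t}(0,x)=u_{1}(x),
\label{eqn:data}
\end{equation}
has real solutions defined in the whole of $[0,+\infty)\times\re^{n}$. The model nonlinearities are $|u|^{p}$, $|u_{t}|^{p}$ and $|\nabla u|^{p}$, with $p>1$.

\step{Dispersion vs nonlinearity}

When $c$ is constant and $n\geq2$, linear waves decay, and small data give global solutions if $f$ is smooth and flat enough at the origin. For instance, $f=u_{t}^{2}$ is allowed for $n\geq4$ (see~\cite{Kl}). For $f=|u|^{p}$ the dividing line is the Strauss exponent, namely the positive root of $(n-1)p^{2}-(n+1)p-2$. We refer to \cite{John,GLS} for existence results above this exponent, and to \cite{John,Sid84,YZ} for blow-up. Blow-up theorems usually require a sign condition on the data, but the original result by F.~John does not.

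\begin{thmbibl}[see~\cite{John}]\label{bibl:john}
Let $n=3$, $c\equiv1$, and $f=|u|^{p}$ with $1<p<1+\sqrt2$. Then the only global solution of class $C^{2}$ with compactly supported data is $u\equiv0$.
\end{thmbibl}

General time-dependent speeds were considered by M.~Sobajima, K.~Tsutaya and Y.~Wakasugi~\cite{STW}, for $f=|u|^{p}$ and nonnegative data. For an arbitrary smooth speed satisfying (\ref{hp:sh}), their estimates give blow-up for $p<(n+1)/(n-1)$ when $u_{1}\not\equiv0$. They reach an exponent of Strauss type under further conditions, such as $(1/c)''\in L^{1}$, which exclude persistent oscillations.

\step{Periodic propagation speeds}

If $c$ is periodic and nonconstant, then Hill's equation $y''+\lambda^{2}c(t)^{2}y=0$ has intervals of instability (see \cite{MW,CS}), and linear waves can grow exponentially even when they are compactly supported (see~\cite{Ueda}). K.~Yagdjian discovered that this parametric resonance can destroy global existence.

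\begin{thmbibl}[see~\cite{Yag}]\label{bibl:yag}
Let $c$ be smooth, periodic and nonconstant, and let $f=c(t)^{2}|\nabla u|^{2}-u_{t}^{2}$. Then there exist smooth compactly supported data, as small as we wish in any given Sobolev space, for which (\ref{eqn:main})--(\ref{eqn:data}) has no global solution of class $C^{2}$.
\end{thmbibl}

For this special $f$, the function $e^{u}$ solves the linear equation, and blow-up occurs when the linear solution reaches zero. The extensions to wave maps in \cite{NY,YGL} use maps into a geodesic, for which the equation is again linear. For other nonlinearities, linear instability alone does not imply blow-up, because the nonlinear term might stop the growth. Indeed, V.~Petkov and N.~Tzvetkov~\cite{PT} showed that a defocusing term turns the exponential growth caused by a periodic potential into at most polynomial growth.

To our knowledge, the following questions were open.
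\begin{enumerate}
\renewcommand{\labelenumi}{(Q\arabic{enumi})}
\item When $c$ is periodic, do the model nonlinearities have a finite critical exponent? If not, is there at least one nontrivial global solution with compactly supported data?
\item Does the answer depend on periodicity, and does it extend to quasilinear problems?
\item How long do small solutions live?
\end{enumerate}

\step{Our contribution}

Theorem~\ref{thm:semilinear} answers both parts of (Q1) in the negative. For every nonconstant periodic speed, \emph{the conclusion of Theorem~\ref{bibl:john} holds in all dimensions, for all $p>1$, and for all three model nonlinearities}. Concerning (Q2), the same is true for almost periodic and random speeds, and for many speeds that tend to a constant. Theorem~\ref{thm:euler} is the counterpart for compressible fluids. Finally, Theorem~\ref{thm:lifespan} answers (Q3) for even powers of $u$. It gives the exact leading term of the lifespan, which depends on $c$ only.

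\step{Overview of the technique}

As in \cite{YZ,STW}, we test the equation with positive solutions of the linear problem, in our case
\[
\Phi_{\sigma}(t,y)=\psi_{\sigma}(t)\cosh(\sigma y),\qquad y=x\cdot e,\qquad |e|=1.
\]
Here $\psi_{\sigma}$ is a decaying solution to $\psi''=\sigma^{2}c^{2}\psi$. Supports expand as $\Lambda(t)=\int_{0}^{t}c$, and for slowly varying speeds $\psi_{\sigma}$ is comparable to $e^{-\sigma\Lambda}$. An exact formula shows that oscillations of $c$ make $\psi_{\sigma}$ decay \emph{faster} than this. Thus $\Phi_{\sigma}$ becomes small on the whole support of the solution, including the wave front. The gain is akin to the entropy of a string studied by R.~Bessonov and S.~Denisov~\cite{BD}.

Global solutions satisfy polynomial bounds, by the test function method of~\cite{MP}. Therefore the term at infinity disappears, and the integral of $f\Phi_{\sigma}$ is determined by the data for every $\sigma>0$. For nonnegative data this is already a contradiction.

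The main work is needed for general data. We expand the identity as $\sigma\to0^{+}$, and we prove by homogenization that all the remainders have a sign. This determines inductively the moments of $f$, and forces $f$ to vanish outside a backward light cone. Positivity enters as in the Pringsheim--Landau theorem for Laplace transforms (see~\cite{Wid}), although here no analyticity at $\sigma=0$ is available.

For the lifespan, we show that the resonant part of a linear wave fills an annulus of radius comparable to $\sqrt t$. An argument in the spirit of~\cite{GS} keeps the solution close to the linear wave in this annulus until its amplitude is of order one. A solution which is so large on so wide a region can survive only for a bounded time.

\step{Structure of the paper}

Section~\ref{sec:statements} contains the statements. We prove the Liouville theorem in section~\ref{sec:liouville}, apply it to nonlinear problems in section~\ref{sec:nonlinear}, and compute the lifespan in section~\ref{sec:lifespan}.

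\section{Statements}\label{sec:statements}

\subsection{Oscillating speeds and supersolutions}

For positive $h$ and $R$ we set
\begin{gather*}
\Lambda(t):=\int_{0}^{t}c(s)\,ds,\qquad
\Osc(T):=\int_{0}^{T}|c(t+h)-c(t)|^{2}\,dt,\\
\K_{R}:=\{(t,x)\in[0,+\infty)\times\re^{n}:|x|\leq R+\Lambda(t)\},
\end{gather*}
and we define $t_{R}$ by $\Lambda(t_{R})=R$.

\begin{defn}[Oscillating speeds]\label{defn:osc}
We say that $c$ is \emph{oscillating} if there exist $h>0$ and $\bar c>0$ for which at least one of the following holds.
\begin{itemize}
\item[(O1)] $T^{-1}\int_{0}^{T}c^{2}\to\bar c^{2}$ as $T\to+\infty$, and $\displaystyle\liminf_{T\to+\infty}\Osc(T)/T>0$.
\item[(O2)] $T^{-1}\int_{s}^{s+T}c^{2}\to\bar c^{2}$ as $T\to+\infty$, uniformly in $s\geq0$, and
\begin{equation}
\limsup_{T\to+\infty}\frac{\Osc(T)}{\log T}=+\infty.
\label{hp:log}
\end{equation}
\end{itemize}
\end{defn}

Note that (\ref{hp:log}) holds in both cases.

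\begin{rmk}[Examples]
Nonconstant periodic speeds and nonconstant Bohr almost periodic speeds satisfy both conditions. If $c$ is a measurable stationary ergodic process with $\mathbb{E}|c(h)-c(0)|^{2}>0$ for some $h$, then almost every path satisfies (O1), by the ergodic theorem. The speed $2+(1+t)^{-\beta}\sin t$ satisfies (O2) for $0\leq\beta<1/2$.
\end{rmk}

\begin{defn}[Localized supersolutions]\label{defn:super}
Let $u_{0},u_{1}\in L^{1}(\re^{n})$ vanish for $|x|>R$. Let $u,F\in L^{1}_{\mathrm{loc}}([0,+\infty)\times\re^{n})$ vanish outside $\K_{R}$, with $F\geq0$. We call $u$ a \emph{supersolution in $\K_{R}$ with source $F$} if
\begin{equation}
\iint u\,(\zeta_{tt}-c^{2}\Delta\zeta)=\iint F\zeta+\int\left(u_{1}\zeta(0,x)-u_{0}\zeta_{t}(0,x)\right)dx
\label{eqn:weak}
\end{equation}
for every $\zeta\in C^{2}_{c}([0,+\infty)\times\re^{n})$.
\end{defn}

Due to the support condition, in (\ref{eqn:weak}) it is enough that $\zeta$ vanishes for large $t$.

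\begin{thm}[Liouville theorem]\label{thm:liouville}
Let $c$ be oscillating, and let $u$ be a supersolution in $\K_{R}$ with source $F$. Assume that there exist $C$ and $N$ such that
\begin{equation}
\int_{0}^{T}\!\!\int_{\re^{n}}|u|\,dx\,dt\leq C(1+T)^{N}\qquad\forall T\geq0.
\label{hp:poly}
\end{equation}

Then $F=0$ almost everywhere in $\{|x|+\Lambda(t)>R\}$, and $u=0$ almost everywhere in $\{t>t_{R}\}$.
\end{thm}

\begin{rmk}[Optimality of the logarithmic rate]
Let $b\in C^{\infty}_{c}((0,1))$ be nonnegative and not identically zero. Consider the train of pulses $c(t):=1+\sum_{j}b(t-t_{j})$, where $t_{1}\geq1$ and $2\leq t_{j+1}-t_{j}\to+\infty$. The averages in (O2) tend to~1 uniformly, and for large $T$ the quantity $\mathcal{O}_{1}(T)$ is comparable to the number $J(T)$ of indices with $t_{j}\leq T$.

Each pulse multiplies the energy by at most a fixed constant. If $J(T)=O(\log T)$, then all smooth compactly supported solutions with $F=0$ satisfy (\ref{hp:poly}), and the nontrivial ones do not vanish for large $t$. In this family, therefore, the Liouville property holds \emph{if and only if} (\ref{hp:log}) holds with $h=1$. We do not claim that this rate is optimal also for the nonlinear results below.
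\end{rmk}

\subsection{Nonexistence of global solutions}

\begin{thm}[Semilinear equations]\label{thm:semilinear}
Let $c$ be oscillating, and let $p>1$, $\kappa>0$, $M\geq0$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item Assume that $c$ is of class $C^{1}$, and that $f$ is locally Lipschitz continuous with $f(t,0,0,0)=0$. Assume also that, for all values of the arguments,
\begin{equation}
f(t,u,u_{t},\nabla u)\geq\max\{0,\kappa|w|^{p}-M\},
\label{hp:f}
\end{equation}
where $w$ is a fixed one of the three arguments $u$, $u_{t}$, $\nabla u$. Then the only solution $u\in C^{2}([0,+\infty)\times\re^{n})$ to (\ref{eqn:main}) with compactly supported data is $u\equiv0$.

\item If $c$ is only measurable, every supersolution in $\K_{R}$ whose source satisfies $F\geq\kappa|u|^{p}-M$ vanishes for $t>t_{R}$.
\end{enumerate}
\end{thm}

\begin{rmk}[Flat nonlinearities and cyclic spacetimes]
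Condition (\ref{hp:f}) allows $f$ to vanish in a whole neighborhood of the origin.

The theorem applies also to the equation $u_{tt}+n(S'/S)u_{t}-S^{-2}\Delta u=f$ on a Robertson--Walker spacetime with $n\geq2$, whenever the scale factor $S$ is smooth, positive, periodic and nonconstant. Indeed, the new time $\tau=\int S^{-n}dt$ turns it into $u_{\tau\tau}-S^{2n-2}\Delta u=S^{2n}f$.
\end{rmk}

Our quasilinear example is the compressible Euler system
\begin{equation}
\rho_{t}+\dv(\rho v)=0,\qquad(\rho v)_{t}+\dv(\rho v\otimes v)+c(t)^{2}\nabla P(\rho)=0.
\label{eqn:euler}
\end{equation}
When $P(\rho)=\rho^{2}/2$, it describes shallow water under a time-dependent gravity, as in a vertically shaken basin.

\begin{thm}[Compressible fluids]\label{thm:euler}
Let $c$ be oscillating and of class $C^{1}$. Let $P\in C^{2}((0,+\infty))$ be convex, with $P'>0$ and $P'(1)=1$. Let $(\rho,v)$ be a solution to (\ref{eqn:euler}) of class $C^{1}$ in $[0,+\infty)\times\re^{n}$, with $\rho>0$. Assume that $(\rho-1,v)$ is compactly supported for $t=0$, and that
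\[
M_{0}:=\int_{\re^{n}}(\rho(0,x)-1)\,dx\geq0.
\]

Then $\rho\equiv1$ and $v\equiv0$.
\end{thm}

For constant $c$ and $n=3$, singularity formation is known under sign conditions~\cite{Sid85}, and for small irrotational data~\cite{KWYY}. For constant $c$ and $n\geq4$, small irrotational solutions are global by~\cite{Kl}, so that Theorem~\ref{thm:euler} fails without oscillations. We leave open the case $M_{0}<0$.

\subsection{Lifespan for periodic speeds}

Let $c$ be periodic. After rescaling time, we can assume that the period is~1. For $\lambda\geq0$, let $U_{\lambda}(t,r)$ be the matrix that maps $(y(r),y'(r))$ to $(y(t),y'(t))$ for the solutions to
\begin{equation}
y''+\lambda^{2}c(t)^{2}y=0.
\label{eqn:hill}
\end{equation}
Let $\nu(\lambda)$ be the logarithm of the spectral radius of $U_{\lambda}(1,0)$, and let $\ns:=\sup_{\lambda}\nu(\lambda)$.

\begin{thm}[Exact leading term of the lifespan]\label{thm:lifespan}
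Let $c$ be smooth, 1-periodic and nonconstant. Let $p\geq2$ be an even integer, and let $u_{0},u_{1}\in C^{\infty}_{c}(\re^{n})$ be not both zero. Let $T_{\ep}$ be the lifespan of the smooth solution to $u_{tt}-c(t)^{2}\Delta u=u^{p}$ with data $(\ep u_{0},\ep u_{1})$.

Then $0<\ns<+\infty$, and
\[
T_{\ep}=\frac{1}{\ns}\log\frac1\ep+O\left(\log\log\frac1\ep\right)\qquad\mbox{as }\ep\to0^{+}.
\]
\end{thm}

\section{The Liouville theorem}\label{sec:liouville}

In this section $c$ is oscillating. We construct the test functions in subsection~\ref{sec:test}, prove a rigidity result for nonnegative sources in subsection~\ref{sec:moments}, and conclude in subsection~\ref{sec:conclusion}. From now on, $C$ denotes a constant that may change from line to line.

\subsection{Test functions}\label{sec:test}

We need two solutions to
\begin{equation}
\psi''=\sigma^{2}c(t)^{2}\psi.
\label{eqn:ode}
\end{equation}

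\begin{lemma}[Oscillations vs decay]\label{lemma:riccati}
For every $\sigma>0$, equation (\ref{eqn:ode}) has a positive solution $\psi_{\sigma}$ with $\psi_{\sigma}(0)=1$, such that $m_{\sigma}:=-\psi_{\sigma}'/\psi_{\sigma}$ takes values in $[\sigma\mu_{1},\sigma\mu_{2}]$, and
\begin{equation}
\psi_{\sigma}(t)=\left(\frac{m_{\sigma}(0)}{m_{\sigma}(t)}\right)^{1/2}
\exp\left(-\sigma\Lambda(t)-\frac12\int_{0}^{t}\frac{(m_{\sigma}-\sigma c)^{2}}{m_{\sigma}}\,ds\right).
\label{eqn:psi}
\end{equation}
Setting $\gamma_{\sigma}:=\sigma/(8\mu_{2}(1+\sigma\mu_{2}h)^{2})$, we have
\begin{equation}
\psi_{\sigma}(t)\leq(\mu_{2}/\mu_{1})^{1/2}\exp\left(-\sigma\Lambda(t)-\gamma_{\sigma}\Osc(t-h)\right)\qquad\forall t\geq h.
\label{est:psi}
\end{equation}
Moreover, the solution $\varphi_{\sigma}$ to (\ref{eqn:ode}) with data $(1,\sigma\mu_{1})$ satisfies
\begin{equation}
\varphi_{\sigma}(t)\geq(\mu_{1}/\mu_{2})^{1/2}e^{\sigma\Lambda(t)}\qquad\forall t\geq0.
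\label{est:growing}
\end{equation}
\end{lemma}

\begin{proof}
The interval $[\sigma\mu_{1},\sigma\mu_{2}]$ is invariant, backward in time, for the Riccati equation $m'=m^{2}-\sigma^{2}c^{2}$. We solve this equation in $[0,T]$ with $m(T)=\sigma\mu_{1}$, and let $T\to+\infty$. The Arzel\`a--Ascoli theorem yields a global solution $m=m_{\sigma}$ with values in that interval. Then $\psi_{\sigma}(t):=\exp(-\int_{0}^{t}m)$ solves (\ref{eqn:ode}). Formula (\ref{eqn:psi}) follows by integrating
\[
m=\frac12\left(m+\frac{\sigma^{2}c^{2}}{m}\right)+\frac{m'}{2m}
=\sigma c+\frac{(m-\sigma c)^{2}}{2m}+\frac{m'}{2m}.
\]

Now set $g:=m-\sigma c$. We have $|m'|\leq2\sigma\mu_{2}|g|$, and
\[
\sigma\left(c(s+h)-c(s)\right)=g(s)-g(s+h)+\int_{0}^{h}m'(s+r)\,dr.
\]
Taking norms in $L^{2}((0,t-h))$ we find
\[
\sigma\,\Osc(t-h)^{1/2}\leq2(1+\sigma\mu_{2}h)\|g\|_{L^{2}((0,t))}.
\]
Since $m\leq\sigma\mu_{2}$, this inequality and (\ref{eqn:psi}) give (\ref{est:psi}).

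Finally, $q:=\varphi_{\sigma}'/\varphi_{\sigma}$ solves $q'=\sigma^{2}c^{2}-q^{2}$, for which $[\sigma\mu_{1},\sigma\mu_{2}]$ is invariant forward in time. Hence
\[
q=\frac12\left(q+\frac{\sigma^{2}c^{2}}{q}\right)-\frac{q'}{2q}\geq\sigma c-\frac{q'}{2q},
\]
and an integration gives (\ref{est:growing}).
\end{proof}

\begin{lemma}[No contribution from infinity]\label{lemma:infinity}
Let $\sigma>0$, and let $X\in W^{2,1}_{\mathrm{loc}}([0,+\infty))$ solve $X''=\sigma^{2}c^{2}X+Y$ with $Y\geq0$. If $\int_{0}^{T}e^{-\sigma\Lambda}|X|\,dt$ grows at most polynomially in $T$, then
\[
\int_{0}^{+\infty}\psi_{\sigma}Y\,dt=-X'(0)-m_{\sigma}(0)X(0).
\]
\end{lemma}

\begin{proof}
Fix a smooth nonincreasing function $\chi$, equal to 1 in $(-\infty,0]$ and to 0 in $[1,+\infty)$, and set $\chi_{T}(t):=\chi(t-T)$. For $T\geq h$, two integrations by parts give
\[
\int_{0}^{+\infty}\chi_{T}\psi_{\sigma}Y\,dt+X'(0)+m_{\sigma}(0)X(0)
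=\int_{T}^{T+1}X\psi_{\sigma}\left(\chi_{T}''-2m_{\sigma}\chi_{T}'\right)dt.
\]
By (\ref{est:psi}), the absolute value of the right-hand side is at most $C(1+T)^{N}e^{-\gamma_{\sigma}\Osc(T-h)}$ for some $N$. By (\ref{hp:log}), this tends to 0 along a sequence $T\to+\infty$. We conclude by monotone convergence.
\end{proof}

We now fix $R>0$, and set
\[
\Gamma:=\{(t,y)\in[0,+\infty)\times\re:|y|\leq R+\Lambda(t)\},\qquad
\Phi_{\sigma}(t,y):=\psi_{\sigma}(t)\cosh(\sigma y).
\]
By (\ref{eqn:psi}), the functions $\Phi_{\sigma}$ with $\sigma\in(0,1]$ are uniformly bounded in $\Gamma$.

\begin{lemma}[Long wave limit]\label{lemma:long}
As $\sigma\to0^{+}$, we have $m_{\sigma}(0)/\sigma\to\bar c$, and $\psi_{\sigma}(\tau/\sigma)\to e^{-\bar c\tau}$ locally uniformly in $\tau\geq0$. Moreover, there exist positive $\sigma_{0}$ and $\tau_{0}$ such that
\begin{equation}
\Phi_{\sigma}(t,y)\leq1\qquad\mbox{if }(t,y)\in\Gamma,\quad\sigma\leq\sigma_{0},\quad\sigma t\geq\tau_{0}.
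\label{est:Phi<1}
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma_{j}\to0^{+}$. Let $t_{j}=0$ in case (O1), and let $t_{j}\geq0$ be arbitrary in case (O2). The coefficients $c(t_{j}+\tau/\sigma_{j})^{2}$ converge to $\bar c^{2}$ weakly* in $L^{\infty}((0,+\infty))$. The functions
\[
\tau\mapsto\psi_{\sigma_{j}}(t_{j}+\tau/\sigma_{j})/\psi_{\sigma_{j}}(t_{j})
\]
are bounded in $W^{2,\infty}((0,+\infty))$. Each of their limit points in $C^{1}_{\mathrm{loc}}$ is a bounded solution to $\psi''=\bar c^{2}\psi$ with $\psi(0)=1$, and hence it is $e^{-\bar c\tau}$. This proves the two limits. In case (O2) it proves also that $m_{\sigma}(t)/\sigma\to\bar c$ uniformly in $t\geq0$.

In case (O2), formula (\ref{eqn:psi}) now gives
\[
\Phi_{\sigma}(t,y)\leq\frac{1+o(1)}{2}\left(e^{\sigma R}+e^{-\mu_{1}\sigma t}\right)
\]
uniformly in $\Gamma$ as $\sigma\to0^{+}$. In case (O1), estimate (\ref{est:psi}) gives $\Phi_{\sigma}\leq Ce^{-\delta\sigma t}$ in $\Gamma$ for $\sigma\leq1$ and $t$ large, with $C$ and $\delta>0$ independent of $\sigma$. Each of these bounds implies (\ref{est:Phi<1}).
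\end{proof}

\subsection{Moments of nonnegative sources}\label{sec:moments}

Let $A_{\sigma}$ and $B_{\sigma}$ be the solutions to (\ref{eqn:ode}) with data $(1,0)$ and $(0,1)$, so that
\[
\psi_{\sigma}=A_{\sigma}-m_{\sigma}(0)B_{\sigma}.
\]
The next result splits an identity for the decaying solution into two identities for the growing ones. It is the step that removes the sign conditions on the data.

\begin{prop}[Rigidity]\label{prop:rigidity}
Let $\omega$ be a nonnegative Radon measure on $\Gamma$. Let $g_{0}$ and $g_{1}$ be even entire functions, real on $\re$, with $|g_{i}(\sigma)|\leq Ce^{R\sigma}$ for $\sigma\geq1$. Assume that
\begin{equation}
\int_{\Gamma}\Phi_{\sigma}\,d\omega=g_{0}(\sigma)-m_{\sigma}(0)g_{1}(\sigma)\qquad\forall\sigma>0.
\label{hp:identity}
\end{equation}

Then $\omega$ is supported in $\{|y|+\Lambda(t)\leq R\}$, and for every $\sigma>0$
\begin{equation}
\int_{\Gamma}A_{\sigma}(t)\cosh(\sigma y)\,d\omega=g_{0}(\sigma),\qquad
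\int_{\Gamma}B_{\sigma}(t)\cosh(\sigma y)\,d\omega=g_{1}(\sigma).
\label{th:split}
\end{equation}
\end{prop}

\begin{proof}
We compare the expansions of the two sides of (\ref{hp:identity}) as $\sigma\to0^{+}$.

\step{Expansions}

Let $\mathcal{I}g(t):=\int_{0}^{t}(t-s)c(s)^{2}g(s)\,ds$, and set $\alpha_{i}:=\mathcal{I}^{i}1$ and $\beta_{i}:=\mathcal{I}^{i}t$. These functions are nonnegative, and $A_{\sigma}=\sum\sigma^{2i}\alpha_{i}$, $B_{\sigma}=\sum\sigma^{2i}\beta_{i}$. Therefore
\begin{equation}
A_{\sigma}(t)\cosh(\sigma y)=\sum_{j\geq0}\sigma^{2j}P_{2j},\qquad
B_{\sigma}(t)\cosh(\sigma y)=\sum_{j\geq0}\sigma^{2j}P_{2j+1},
\label{eqn:series}
\end{equation}
where
\[
P_{2j}:=\sum_{i=0}^{j}\alpha_{j-i}(t)\frac{y^{2i}}{(2i)!},\qquad
P_{2j+1}:=\sum_{i=0}^{j}\beta_{j-i}(t)\frac{y^{2i}}{(2i)!}.
\]
Similarly, we write $g_{0}=\sum d_{2j}\sigma^{2j}$ and $g_{1}=\sum d_{2j+1}\sigma^{2j}$. We introduce the scales
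\[
s_{2j}:=\sigma^{2j},\qquad s_{2j+1}:=m_{\sigma}(0)\sigma^{2j}.
\]
The ratio $s_{k}/\sigma^{k}$ lies between two positive constants independent of $k$ and $\sigma$, and
\[
\Phi_{\sigma}=\sum_{k\geq0}(-1)^{k}s_{k}P_{k},\qquad
g_{0}(\sigma)-m_{\sigma}(0)g_{1}(\sigma)=\sum_{k\geq0}(-1)^{k}s_{k}d_{k}.
\]

Set $\ell:=\mu_{2}t+|y|$. From (\ref{hp:sh}) and the binomial formula we obtain
\begin{equation}
\frac{(\sigma\mu_{1}t)^{k}}{k!}\leq s_{k}P_{k}\leq\frac{(\sigma\ell)^{k}}{k!}.
\label{est:terms}
\end{equation}
Consider the remainders
\[
H_{k,\sigma}:=(-1)^{k}\Big(\Phi_{\sigma}-\sum_{j<k}(-1)^{j}s_{j}P_{j}\Big)=\sum_{j\geq k}(-1)^{j-k}s_{j}P_{j}.
\]
By (\ref{est:terms}), $H_{k,\sigma}/s_{k}\to P_{k}$ pointwise as $\sigma\to0^{+}$. Moreover
\begin{equation}
|H_{k,\sigma}|/s_{k}\leq C_{k}\ell^{k}\qquad\mbox{in }\Gamma,\quad\forall\sigma\in(0,1].
\label{est:dominated}
\end{equation}
To see this, we use the second expression of $H_{k,\sigma}$ where $\sigma\ell\leq1$. Where $\sigma\ell\geq1$ we use the first one, together with the uniform bound on $\Phi_{\sigma}$.

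\step{Sign of the remainders}

We claim that for every $k\geq1$
\begin{equation}
H_{k,\sigma}\geq0\quad\mbox{in }\Gamma\cap\{t\geq1\},\qquad\mbox{provided that $\sigma$ is small enough.}
\label{claim:sign}
\end{equation}
In this region $\ell\leq Lt$, with $L:=2\mu_{2}+R$. We set $\tau:=\sigma t$, and distinguish three ranges.

\begin{itemize}
\item From (\ref{est:terms}) we have
\[
H_{k,\sigma}\geq\frac{(\mu_{1}\tau)^{k}}{k!}-\sum_{j>k}\frac{(L\tau)^{j}}{j!}.
\]
This is nonnegative for $\tau\leq\tau_{1}$, where $\tau_{1}>0$ does not depend on $\sigma$.

\item We have $H_{1,\sigma}=1-\Phi_{\sigma}$, to which (\ref{est:Phi<1}) applies. For $k\geq2$ we have
\[
H_{k,\sigma}\geq\frac{(\mu_{1}\tau)^{k-1}}{(k-1)!}-\sum_{j\leq k-2}\frac{(L\tau)^{j}}{j!}-C.
\]
In both cases $H_{k,\sigma}\geq0$ for small $\sigma$ and $\tau\geq\tau_{2}$, where $\tau_{2}$ does not depend on $\sigma$.

\item Suppose that $H_{k,\sigma}(t,y)<0$ along a sequence with $\sigma\to0^{+}$, $(t,y)\in\Gamma$ and $\sigma t\in[\tau_{1},\tau_{2}]$. Up to subsequences, $\sigma t\to\bar\tau>0$ and $\sigma y\to\eta$. Since $\Lambda(t)^{2}\leq t\int_{0}^{t}c^{2}$, we have $|\eta|\leq\bar c\bar\tau$.

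The weak* convergence of $c(\tau/\sigma)^{2}$ and an induction on $i$ give
\[
\sigma^{2i}\alpha_{i}(\tau/\sigma)\to\frac{(\bar c\tau)^{2i}}{(2i)!},\qquad
\sigma^{2i+1}\beta_{i}(\tau/\sigma)\to\frac{1}{\bar c}\cdot\frac{(\bar c\tau)^{2i+1}}{(2i+1)!},
\]
locally uniformly in $\tau$. Set $z_{\pm}:=\bar c\bar\tau\pm\eta$. Using also Lemma~\ref{lemma:long}, along our sequence we obtain
\[
s_{j}P_{j}\to\frac{z_{+}^{j}+z_{-}^{j}}{2\,j!},\qquad\Phi_{\sigma}\to\frac{e^{-z_{+}}+e^{-z_{-}}}{2}.
\]
By Taylor's formula,
\[
H_{k,\sigma}\to\frac12\sum_{\pm}\int_{0}^{z_{\pm}}\frac{(z_{\pm}-r)^{k-1}}{(k-1)!}e^{-r}\,dr.
\]
This limit is positive, because $z_{\pm}\geq0$ and $z_{+}+z_{-}>0$. We have reached a contradiction.
\end{itemize}

This proves (\ref{claim:sign}).

\step{Identification of the moments}

We show by induction that
\begin{equation}
\int_{\Gamma}P_{k}\,d\omega=d_{k}\qquad\forall k\geq0.
\label{th:moments}
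\end{equation}

For $k=0$ we let $\sigma\to0^{+}$ in (\ref{hp:identity}). Fatou's lemma shows that $\omega(\Gamma)$ is finite, and then dominated convergence gives $\omega(\Gamma)=d_{0}$.

Let $k\geq1$, and assume (\ref{th:moments}) for all smaller indices. Subtracting those identities from (\ref{hp:identity}), we find
\[
\int_{\Gamma}\frac{H_{k,\sigma}}{s_{k}}\,d\omega=\sum_{j\geq k}(-1)^{j-k}\frac{s_{j}}{s_{k}}d_{j}\to d_{k}\qquad\mbox{as }\sigma\to0^{+}.
\]
The integrands are bounded from below by a constant, due to (\ref{claim:sign}) for $t\geq1$ and to (\ref{est:dominated}) for $t\leq1$. By Fatou's lemma, $P_{k}$ is integrable. By (\ref{est:terms}), so are $t^{k}$ and $\ell^{k}$. Now (\ref{est:dominated}) allows us to pass to the limit under the integral, and (\ref{th:moments}) follows.

\step{Conclusion}

All terms in (\ref{eqn:series}) are nonnegative. We can therefore integrate term by term, and (\ref{th:moments}) gives (\ref{th:split}) for every $\sigma>0$. Since $\varphi_{\sigma}=A_{\sigma}+\sigma\mu_{1}B_{\sigma}$, from (\ref{est:growing}) we deduce that
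\[
\int_{\Gamma}e^{\sigma(\Lambda(t)+|y|)}\,d\omega\leq C(1+\sigma)e^{R\sigma}\qquad\forall\sigma\geq1.
\]
The statement about the support follows by letting $\sigma\to+\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:liouville}}\label{sec:conclusion}

Fix a unit vector $e$, and for $\sigma>0$ set
\begin{equation}
X_{\sigma}(t):=\int u(t,x)\cosh(\sigma x\cdot e)\,dx,\qquad Y_{\sigma}(t):=\int F(t,x)\cosh(\sigma x\cdot e)\,dx.
\label{defn:X}
\end{equation}
We use (\ref{eqn:weak}) with test functions of the form $\theta(t)\cosh(\sigma x\cdot e)$. After a modification on a null set, $X_{\sigma}$ belongs to $W^{2,1}_{\mathrm{loc}}$ and solves
\[
X_{\sigma}''=\sigma^{2}c^{2}X_{\sigma}+Y_{\sigma},\qquad X_{\sigma}(0)=g_{1}(\sigma),\qquad X_{\sigma}'(0)=-g_{0}(\sigma),
\]
where
\[
g_{0}(\sigma):=-\int u_{1}\cosh(\sigma x\cdot e)\,dx,\qquad g_{1}(\sigma):=\int u_{0}\cosh(\sigma x\cdot e)\,dx.
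\]

Since $e^{-\sigma\Lambda(t)}|X_{\sigma}(t)|\leq e^{\sigma R}\|u(t)\|_{L^{1}}$, Lemma~\ref{lemma:infinity} applies. It gives (\ref{hp:identity}), where $\omega$ is the image of $F\,dx\,dt$ under the map $(t,x)\mapsto(t,x\cdot e)$. By Proposition~\ref{prop:rigidity}, $F$ vanishes where $|x\cdot e|+\Lambda(t)>R$. Letting $e$ range over a countable dense set, we obtain the statement about $F$.

For $t\geq t_{R}$, from (\ref{th:split}) we obtain
\begin{align*}
(X_{\sigma}'A_{\sigma}-X_{\sigma}A_{\sigma}')(t)&=-g_{0}(\sigma)+\int_{0}^{t}A_{\sigma}Y_{\sigma}\,ds=0,\\
(X_{\sigma}'B_{\sigma}-X_{\sigma}B_{\sigma}')(t)&=-g_{1}(\sigma)+\int_{0}^{t}B_{\sigma}Y_{\sigma}\,ds=0.
\end{align*}
Hence $X_{\sigma}(t)=0$ for $t\geq t_{R}$.

Now we move the origin to the point $e$, and replace $R$ with $R+1$. The same argument shows that $\int u\cosh(\sigma(x\cdot e-1))\,dx$ vanishes for large $t$. This function solves (\ref{eqn:ode}) for $t>t_{R}$, and so it vanishes for all $t>t_{R}$. Since $\exp(\sigma x\cdot e)$ is a linear combination of the two hyperbolic cosines, we conclude that
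\[
\int u(t,x)\exp(\sigma x\cdot e)\,dx=0\qquad\mbox{for almost every }t>t_{R}.
\]
We let $\sigma e$ range over a countable dense subset of $\re^{n}$. For almost every $t>t_{R}$, the Laplace transform of the compactly supported function $u(t,\cdot)$ vanishes identically, and thus $u(t,\cdot)=0$.\qed

\section{Nonexistence of global solutions}\label{sec:nonlinear}

We use the following classical energy argument. Let $E\geq0$ and $J$ be a function and a vector field of class $C^{1}$ such that
\begin{equation}
|J|\leq c(t)E,\qquad|E_{t}+\dv J|\leq CE,
\label{est:energy}
\end{equation}
where the second inequality holds on each compact set, with a constant depending on the set. Integration over truncated backward light cones and Gronwall's lemma show that $E$ vanishes in such a cone if it vanishes on its base. In particular, if $E(0,x)=0$ for $|x|>R$, then $E=0$ outside $\K_{R}$. If in addition $E$ vanishes identically at some time, then Gronwall's lemma for $\int E\,dx$ gives $E\equiv0$.

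\subsection{Proof of Theorem~\ref{thm:semilinear}}

In the setting of statement~(1), inequalities (\ref{est:energy}) hold with
\[
E:=u_{t}^{2}+c^{2}|\nabla u|^{2}+u^{2},\qquad J:=-2c^{2}u_{t}\nabla u.
\]
Thus $u$ is a supersolution in some $\K_{R}$, and it is enough to show that it vanishes for large $t$. In the setting of statement~(2) we set $w:=u$. In both cases, by Theorem~\ref{thm:liouville}, we only need to check (\ref{hp:poly}).

Let $\chi_{T}$ be as in the proof of Lemma~\ref{lemma:infinity}. Let $q:=2p/(p-1)$, so that $(q-2)p=q$, and consider the finite quantities
\[
I_{1}:=\iint|u|\,\chi_{T}^{q-2},\qquad I_{2}:=\iint|w|^{p}\chi_{T}^{q}.
\]
Using (\ref{eqn:weak}) with $\zeta=\chi_{T}^{q}$, and the lower bound for the source in $\K_{R}$, we obtain
\begin{equation}
I_{2}\leq C(1+T)^{n+1}+CI_{1}.
\label{est:I2}
\end{equation}

On the other hand,
\[
I_{1}\leq C(1+T)\left(1+\iint|w|\,\chi_{T}^{q-2}\right).
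\]
This is obvious if $w=u$. If $w=\nabla u$, it is the Poincar\'e inequality in a ball of radius $R+\Lambda(T+1)$. If $w=u_{t}$, it follows from $u=u_{0}+\int_{0}^{t}u_{t}$, because $\chi_{T}$ is nonincreasing. By H\"older's inequality,
\[
I_{1}\leq C(1+T)^{n+2}\left(1+I_{2}^{1/p}\right).
\]
Since $p>1$, this estimate and (\ref{est:I2}) show that $I_{2}$ and $I_{1}$ grow at most polynomially in $T$. This implies (\ref{hp:poly}).\qed

\subsection{Proof of Theorem~\ref{thm:euler}}

Set $u:=\rho-1$. The system can be written as
\begin{align*}
u_{t}+\dv v&=-v\cdot\nabla\rho-u\dv v,\\
v_{t}+c^{2}\nabla u&=-(v\cdot\nabla)v-c^{2}\left(P'(\rho)/\rho-1\right)\nabla\rho.
\end{align*}
On compact sets the right-hand sides are bounded by $C(|u|+|v|)$. Hence (\ref{est:energy}) holds with $E:=c^{2}u^{2}+|v|^{2}$ and $J:=2c^{2}uv$. It follows that $(u,v)$ is supported in some $\K_{R}$, and that it is enough to show that $(u,v)$ vanishes for large $t$.

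Since $u>-1$ and $\int u\,dx$ is conserved, we have
\[
\|u(t)\|_{L^{1}}\leq M_{0}+C(R+\Lambda(t))^{n}.
\]
Fix a unit vector $e$, and define $X_{\sigma}$ as in (\ref{defn:X}). As in~\cite{Sid85}, the convexity of $P$ produces a nonnegative source. Indeed, from (\ref{eqn:euler}) we obtain
\[
X_{\sigma}'=\sigma\int\rho\,(v\cdot e)\sinh(\sigma x\cdot e)\,dx,\qquad
X_{\sigma}''=\sigma^{2}c^{2}X_{\sigma}+\sigma^{2}\int Q\cosh(\sigma x\cdot e)\,dx,
\]
where
\[
Q:=\rho\,(v\cdot e)^{2}+c^{2}\left(P(\rho)-P(1)-u\right)\geq\rho\,(v\cdot e)^{2}.
\]
Lemma~\ref{lemma:infinity} gives
\begin{equation}
\sigma^{2}\iint Q\,\Phi_{\sigma}(t,x\cdot e)\,dx\,dt=-X_{\sigma}'(0)-m_{\sigma}(0)X_{\sigma}(0).
\label{eqn:euler-id}
\end{equation}

Both $X_{\sigma}'(0)$ and $X_{\sigma}(0)-M_{0}$ are even entire functions of $\sigma$ that vanish at the origin. If $M_{0}>0$, the right-hand side of (\ref{eqn:euler-id}) is negative for small $\sigma$, which is impossible. Hence $M_{0}=0$. We divide (\ref{eqn:euler-id}) by $\sigma^{2}$, and apply Proposition~\ref{prop:rigidity} to the image of $Q\,dx\,dt$, with
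\[
g_{0}(\sigma):=-X_{\sigma}'(0)/\sigma^{2},\qquad g_{1}(\sigma):=X_{\sigma}(0)/\sigma^{2}.
\]
We find that $Q=0$ for $t>t_{R}$. Since $e$ is arbitrary, $v=0$ for $t>t_{R}$. For these times the momentum equation gives $\nabla P(\rho)=0$, and therefore $\rho=1$.\qed

\section{The lifespan}\label{sec:lifespan}

In this section we work under the assumptions of Theorem~\ref{thm:lifespan}. We denote by $v$ the solution to $v_{tt}-c^{2}\Delta v=0$ with data $(u_{0},u_{1})$. Constants never depend on $\ep$.

\subsection{The linear wave}

We begin with some classical facts about Hill's equation (see~\cite{MW}), whose short proofs we include.

\begin{lemma}[Floquet exponents]\label{lemma:floquet}
With respect to the norm $((1+\lambda^{2})|y|^{2}+|y'|^{2})^{1/2}$,
\begin{equation}
\|U_{\lambda}(t,r)\|\leq C(1+t-r)e^{\nu(\lambda)(t-r)}\qquad\forall\lambda\geq0,\quad\forall t\geq r\geq0.
\label{est:U}
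\end{equation}
Moreover $0<\ns<+\infty$, and $\nu(\lambda)\to0$ as $\lambda\to+\infty$. The value $\ns$ is attained at finitely many points $\lambda_{j}>0$. Near each of them $\nu$ is analytic, and $\nu''(\lambda_{j})<0$.
\end{lemma}

\begin{proof}
The energy $|y'|^{2}+(1+\lambda^{2}c^{2})|y|^{2}$ shows that $U_{\lambda}(t,r)$ is uniformly bounded for $|t-r|\leq1$. Putting $U_{\lambda}(1,0)$ in triangular form in an orthonormal basis, we obtain (\ref{est:U}).

If $\ns=0$, then $v$ satisfies (\ref{hp:poly}). By Theorem~\ref{thm:liouville} it vanishes for large $t$, and hence identically, which is not the case. Thus $\ns>0$.

For large $\lambda$ we use a corrected energy of the kind introduced in~\cite{Tar}. Real solutions to (\ref{eqn:hill}) satisfy
\[
\frac{d}{dt}\left(\frac{(y')^{2}}{c}+\lambda^{2}cy^{2}+\frac{c'}{c^{2}}yy'\right)=\left(\frac{c'}{c^{2}}\right)'yy'.
\]
The quadratic form on the left has periodic coefficients, and for large $\lambda$ it is comparable to $(y')^{2}+\lambda^{2}y^{2}$. Therefore $\nu(\lambda)\leq C/\lambda$. Since $\nu$ is continuous and $\nu(0)=0$, its maximum points form a nonempty compact subset of $(0,+\infty)$.

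Let $D(\lambda)$ be half the trace of $U_{\lambda}(1,0)$, so that $\cosh\nu=|D|$ where $\nu>0$. It is an even entire function of exponential type. As a function of $z=\lambda^{2}$ it has order at most $1/2$, and it is not constant because $\ns>0$. Its zeros $z_{l}$ are real, being eigenvalues of the self-adjoint problem $-y''=zc^{2}y$ with $(y,y')(1)=i(y,y')(0)$. Hadamard's theorem gives $D=\prod(1-z/z_{l})$, and hence
\[
\frac{d^{2}}{dz^{2}}\log|D|=-\sum_{l}(z-z_{l})^{-2}<0.
\]
Thus the maximum points of $\nu$ are nondegenerate, and there are finitely many of them.
\end{proof}

\begin{prop}[Shape of the resonant wave]\label{prop:linear}
There exist $b>0$, $\delta\in(0,1/2)$ and $c_{0}>0$ with the following property. Set
\[
G(t):=t^{-b}e^{\ns t},\qquad Z_{T}:=[T,T+2]\times\{\delta\sqrt T\leq|x|\leq\sqrt T/\delta\}.
\]
Then for every multi-index $\alpha$
\begin{equation}
|\partial_{x}^{\alpha}v(t,x)|\leq C_{\alpha}G(t)\qquad\mbox{if }t\geq1,\quad|x|\geq\delta\sqrt t/8,
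\label{est:v-above}
\end{equation}
and for every large $T$
\begin{equation}
\|v\|_{L^{2}(Z_{T})}\geq c_{0}T^{n/4}G(T).
\label{est:v-below}
\end{equation}
\end{prop}

\begin{proof}
Choose small disjoint open intervals $I_{j}\ni\lambda_{j}$, in which $\ns-\nu(\lambda)$ is comparable to $(\lambda-\lambda_{j})^{2}$. For $\lambda\in I_{j}$, equation (\ref{eqn:hill}) has independent real solutions $e^{\pm\nu(\lambda)t}q_{\pm}(t,\lambda)$, where $q_{\pm}$ are 2-periodic in $t$ and analytic in $\lambda$. For $\lambda=|\xi|\in I_{j}$ we write
\[
\widehat v(t,\xi)=a_{+}(\xi)e^{\nu(\lambda)t}q_{+}(t,\lambda)+a_{-}(\xi)e^{-\nu(\lambda)t}q_{-}(t,\lambda),
\]
with analytic coefficients $a_{\pm}$.

\step{The growing mode is always present}

Suppose that $a_{+}$ vanishes identically for $|\xi|\in I_{j}$. Choose a unit vector $e$ such that the entire function $V(\lambda):=(\widehat u_{0},\widehat u_{1})(\lambda e)$ is not identically zero. In $I_{j}$ we have
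\[
U_{\lambda}(1,0)V(\lambda)=\varrho(\lambda)V(\lambda),\qquad\varrho(\lambda)=\pm e^{-\nu(\lambda)}.
\]
Hence $\varrho$ extends to a meromorphic function in $\mathbb{C}$ with $\varrho^{2}-2D\varrho+1=0$. Such a function has neither poles nor zeros, and $|\varrho|\leq2|D|+1$. It is therefore the exponential of an affine function. Then $\nu$ is affine in $I_{j}$, which contradicts $\nu''(\lambda_{j})<0$.

Consequently, for $\lambda\in I_{j}$ and $|e|=1$ we can write
\[
a_{+}(\lambda e)=(\lambda-\lambda_{j})^{k_{j}}a_{j}(\lambda,e),
\]
where $a_{j}$ is smooth and $a_{j}(\lambda_{j},\cdot)\not\equiv0$. We set $k:=\min_{j}k_{j}$ and $b:=(2k+n+1)/4$.

\step{Estimates for the main part}

Let $\vartheta\in C^{\infty}_{c}(\bigcup I_{j})$ be equal to 1 near each $\lambda_{j}$, and define $v_{*}$ by
\[
\widehat v_{*}(t,\xi):=\vartheta(\lambda)a_{+}(\xi)e^{\nu(\lambda)t}q_{+}(t,\lambda).
\]
By Lemma~\ref{lemma:floquet}, there exists $\eta>0$ such that
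\begin{equation}
\|v(t)-v_{*}(t)\|_{H^{s}}\leq C_{s}e^{(\ns-\eta)t}\qquad\forall s\geq0.
\label{est:remainder}
\end{equation}

For $a>0$, $l\geq0$ and $t\geq1$, the integral of $|r|^{l}e^{-atr^{2}}$ over a neighborhood of the origin is comparable to $t^{-(l+1)/2}$. We use this fact three times. First, Plancherel's theorem gives
\begin{equation}
\int_{T}^{T+2}\|v_{*}(t)\|_{L^{2}}^{2}\,dt\geq C^{-1}T^{-k-1/2}e^{2\ns T}=C^{-1}T^{n/2}G(T)^{2}.
\label{est:L1}
\end{equation}

Second, with $r:=|\lambda-\lambda_{j}|$ we have
\[
|\nabla_{\xi}\widehat v_{*}|\leq C\left(kr^{k-1}+r^{k}+tr^{k+1}\right)e^{\nu(\lambda)t},
\]
where the first term is absent if $k=0$. Therefore
\begin{equation}
\int|x|^{2}|v_{*}(t,x)|^{2}\,dx\leq Ct^{1+n/2}G(t)^{2}.
\label{est:L2}
\end{equation}

Third, the Fourier transform of a smooth density on the unit sphere is $O((1+|x|)^{-(n-1)/2})$, with a constant that depends on finitely many derivatives of the density (see \cite[Chapter~VIII]{Stein}). Using polar coordinates in $\xi$, we find
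\begin{equation}
|\partial_{x}^{\alpha}v_{*}(t,x)|\leq C_{\alpha}\frac{t^{-(k+1)/2}e^{\ns t}}{(1+|x|)^{(n-1)/2}}
=C_{\alpha}\left(\frac{\sqrt t}{1+|x|}\right)^{(n-1)/2}G(t).
\label{est:L3}
\end{equation}

By (\ref{est:L3}) and (\ref{est:L2}), the regions $|x|\leq\delta\sqrt T$ and $|x|\geq\sqrt T/\delta$ contribute at most $C\delta T^{n/2}G(T)^{2}$ to the left-hand side of (\ref{est:L1}). If $\delta$ is small, this proves (\ref{est:v-below}) for $v_{*}$. Once $\delta$ is fixed, (\ref{est:L3}) proves (\ref{est:v-above}) for $v_{*}$. Both estimates pass to $v$ because of (\ref{est:remainder}).
\end{proof}

\subsection{Comparison with the linear wave}

Fix an integer $s>n/2$, and let $\|g\|_{*}$ be the supremum of the $H^{s}$ norms of $g$ over all balls of radius~1. This is an algebra norm, up to a constant, and it controls the $L^{\infty}$ norm. Near the origin the linear wave can be much larger than in $Z_{T}$. For this reason we allow a cutoff in the nonlinear term.

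\begin{lemma}[Truncated problem]\label{lemma:compare}
For every $B>0$ there exist $\theta_{0}>0$ and $C_{0}$ with the following property. Let $T>0$ and $\theta\in(0,\theta_{0}]$, and let $\zeta(t,x)$ be a smooth function such that
\[
\|\zeta(t)\|_{*}\leq B,\qquad\|\ep\zeta(t)v(t)\|_{*}\leq\theta e^{-\frac34\ns(T-t)}\qquad\forall t\in[0,T].
\]
Then the smooth solution to $\widetilde u_{tt}-c^{2}\Delta\widetilde u=(\zeta\widetilde u)^{p}$ with data $(\ep u_{0},\ep u_{1})$ exists in $[0,T]$, where it satisfies $|\widetilde u-\ep v|\leq C_{0}\theta^{2}$.
\end{lemma}

\begin{proof}
Let $S(t,r)g$ be the value at time $t$ of the linear solution with data $(0,g)$ at time $r$. Its restriction to a unit ball depends only on the restriction of $g$ to a ball of radius $1+\mu_{2}(t-r)$. Cutting off $g$ and using (\ref{est:U}), we obtain
\[
\|S(t,r)g\|_{*}\leq C(1+t-r)^{1+n/2}e^{\ns(t-r)}\|g\|_{*}\leq Ce^{\frac54\ns(t-r)}\|g\|_{*}.
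\]

Set $w:=\widetilde u-\ep v$, and assume $\theta_{0}\leq1$. As long as $\|w(t)\|_{*}\leq\theta e^{-\frac34\ns(T-t)}$, Duhamel's formula gives
\[
\|w(t)\|_{*}\leq C\theta^{2}\int_{0}^{t}e^{\frac54\ns(t-r)}e^{-\frac32\ns(T-r)}\,dr\leq C\theta^{2}e^{-\frac32\ns(T-t)}.
\]
If $\theta_{0}$ is small, this improves the assumed bound by a factor~2. By continuity, the estimate holds as long as $t\leq T$ and the solution exists. Since a smooth solution can be continued while it is bounded, the solution exists in the whole of $[0,T]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lifespan}}

From (\ref{est:U}) we know that
\begin{equation}
\|v(t)\|_{*}\leq C_{1}(1+t)e^{\ns t}\qquad\forall t\geq0.
\label{est:v-global}
\end{equation}

\step{Lower bound}

We apply Lemma~\ref{lemma:compare} with $\zeta\equiv1$, and with $T$ defined by $C_{1}\ep(1+T)e^{\ns T}=\theta_{0}$. For small $\ep$ we obtain
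\[
T_{\ep}\geq T\geq\ns^{-1}\log(1/\ep)-C\log\log(1/\ep).
\]

\step{The solution becomes large in an annulus}

Let $\theta>0$ be a small constant, to be chosen below. For small $\ep$, let now $T$ be the large solution to $\ep G(T)=\theta$, so that
\begin{equation}
T=\ns^{-1}\log(1/\ep)+O(\log\log(1/\ep)).
\label{eqn:T}
\end{equation}
Choose a smooth function $\zeta$, with values in $[0,1]$ and with derivatives bounded independently of $T$, such that
\begin{align*}
\zeta&=1\qquad\mbox{if }t\leq T-T^{1/4}-1\mbox{ or }|x|\geq\delta\sqrt T/2,\\
\zeta&=0\qquad\mbox{if }t\geq T-T^{1/4}\mbox{ and }|x|\leq\delta\sqrt T/4.
\end{align*}

For $t\leq T-T^{1/4}$, estimate (\ref{est:v-global}) gives
\[
\|\ep\zeta v\|_{*}\leq C\theta T^{b+1}e^{-\ns(T-t)}\leq C\theta e^{-\frac34\ns(T-t)}.
\]
For $T-T^{1/4}\leq t\leq T+2$, estimate (\ref{est:v-above}) gives
\[
\|\ep\zeta v\|_{*}\leq C\ep G(t)\leq C\theta e^{-\frac34\ns(T-t)}.
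\]
The constants do not depend on $\theta$. Hence, if $\theta$ is small, Lemma~\ref{lemma:compare} applies in $[0,T+2]$, and $|\widetilde u-\ep v|\leq C\theta^{2}$ in this interval.

We can assume that $T_{\ep}>T+2$, since otherwise the upper bound is already proved. For large $T$, the backward light cones with vertex in $Z_{T}$ are contained in $\{\zeta=1\}$. The energy argument of section~\ref{sec:nonlinear}, applied to $u-\widetilde u$, shows that $u=\widetilde u$ in $Z_{T}$. The measure of $Z_{T}$ is a constant times $T^{n/2}$, and therefore (\ref{est:v-below}) gives
\[
\|u\|_{L^{2}(Z_{T})}\geq(c_{0}\theta-C\theta^{2})T^{n/4}.
\]
We fix $\theta$ so that the coefficient is positive. By H\"older's inequality there exists $c_{1}>0$, independent of $\ep$, such that
\begin{equation}
\iint_{Z_{T}}u^{p}\geq c_{1}T^{n/2}.
\label{est:mass-below}
\end{equation}

\step{Upper bound}

Let $L\geq2$ be a constant. Assume that $\ep$ is so small that $L\leq\sqrt T/2$, and that $T_{\ep}>T+2L$. Let $\phi\geq0$ be a standard cutoff function, equal to 1 in the cylinder $\{|t-T|\leq L,\ |x|\leq\sqrt T/\delta\}$ and supported in the concentric cylinder of double size. With $q:=2p/(p-1)>2$ we have
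\[
|(\partial_{t}^{2}-c^{2}\Delta)\phi^{q}|\leq CL^{-2}\phi^{q-2},
\]
where $C$ does not depend on $L$. Testing the equation with $\phi^{q}$, and using H\"older's inequality, we find
\[
\iint u^{p}\phi^{q}\leq CL^{-2}\left(\iint u^{p}\phi^{q}\right)^{1/p}\left(LT^{n/2}\right)^{1-1/p},
\]
and hence
\[
\iint_{Z_{T}}u^{p}\leq CL^{1-q}T^{n/2}.
\]
This contradicts (\ref{est:mass-below}) if $L$ is a large enough constant. Therefore $T_{\ep}\leq T+2L$ for all small $\ep$, and the conclusion follows from (\ref{eqn:T}).\qed

\begin{thebibliography}{99}

\bibitem{BD} R.~Bessonov, S.~Denisov. Szeg\H{o} condition, scattering, and vibration properties of Krein strings. \emph{Invent. Math.} 234 (2023), 291--373.

\bibitem{CS} F.~Colombini, S.~Spagnolo. Hyperbolic equations with coefficients rapidly oscillating in time: a result of nonstability. \emph{J. Differential Equations} 52 (1984), 24--38.

\bibitem{GLS} V.~Georgiev, H.~Lindblad, C.~D.~Sogge. Weighted Strichartz estimates and global existence for semilinear wave equations. \emph{Amer. J. Math.} 119 (1997), 1291--1319.

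\bibitem{GS} Y.~Guo, W.~A.~Strauss. Instability of periodic BGK equilibria. \emph{Comm. Pure Appl. Math.} 48 (1995), 861--894.

\bibitem{John} F.~John. Blow-up of solutions of nonlinear wave equations in three space dimensions. \emph{Manuscripta Math.} 28 (1979), 235--268.

\bibitem{Kl} S.~Klainerman. Uniform decay estimates and the Lorentz invariance of the classical wave equation. \emph{Comm. Pure Appl. Math.} 38 (1985), 321--332.

\bibitem{KWYY} S.~Klainerman, Q.~Wang, S.~Yang, P.~Yu. Inevitable shock formation for 3-D compressible Euler flows. arXiv:2608.09843.

\bibitem{MW} W.~Magnus, S.~Winkler. \emph{Hill's equation}. Interscience, New York, 1966.

\bibitem{MP} E.~Mitidieri, S.~I.~Pohozaev. A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities. \emph{Proc. Steklov Inst. Math.} 234 (2001).

\bibitem{NY} T.~Nishitani, K.~Yagdjian. Parametric resonance in wave maps. \emph{Funkcial. Ekvac.} 57 (2014), 351--374.

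\bibitem{PT} V.~Petkov, N.~Tzvetkov. On the nonlinear wave equation with time periodic potential. arXiv:1803.06250.

\bibitem{Sid84} T.~C.~Sideris. Nonexistence of global solutions to semilinear wave equations in high dimensions. \emph{J. Differential Equations} 52 (1984), 378--406.

\bibitem{Sid85} T.~C.~Sideris. Formation of singularities in three-dimensional compressible fluids. \emph{Comm. Math. Phys.} 101 (1985), 475--485.

\bibitem{STW} M.~Sobajima, K.~Tsutaya, Y.~Wakasugi. Appearance of Strauss-type exponent in semilinear wave equations with time-dependent speed of propagation. arXiv:2412.08834.

\bibitem{Stein} E.~M.~Stein. \emph{Harmonic analysis}. Princeton University Press, 1993.

\bibitem{Tar} S.~Tarama. Energy estimate for wave equations with coefficients in some Besov type class. \emph{Electron. J. Differential Equations} (2007), no.~85.

\bibitem{Ueda} H.~Ueda. A remark on parametric resonance for wave equations with a time periodic coefficient. \emph{Proc. Japan Acad. Ser. A} 87 (2011), 128--129.

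\bibitem{Wid} D.~V.~Widder. \emph{The Laplace transform}. Princeton University Press, 1941.

\bibitem{Yag} K.~Yagdjian. Parametric resonance and nonexistence of the global solution to nonlinear wave equations. \emph{J. Math. Anal. Appl.} 260 (2001), 251--268.

\bibitem{YGL} K.~Yagdjian, A.~Galstian, N.~M.~Luna-Rivera. Small data wave maps in cyclic spacetime. arXiv:2002.02956.

\bibitem{YZ} B.~Yordanov, Q.~S.~Zhang. Finite time blow up for critical wave equations in high dimensions. \emph{J. Funct. Anal.} 231 (2006), 361--374.

\end{thebibliography}

\end{document}
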